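\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Existence of discrete shock profiles for third-order schemes}
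\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct discrete profiles of weak Lax shocks, for general strictly hyperbolic systems and dissipative third-order difference schemes, at Diophantine speeds. For such schemes only rational speeds had been treated. The Diophantine constant may be any power of the amplitude $\eps$, so the excluded speeds have measure $O(\eps^\infty)$. The result extends to higher odd orders under a hypothesis on one scalar equation. We also show that the arithmetic condition is needed: at every small positive Liouville speed, a standard third-order scheme has, for a suitable system, arbitrarily weak shocks with no profile of Chapman--Enskog type. The construction adapts the method of M\'etivier, Texier and Zumbrun for quasilinear relaxation shocks, in which a Chapman--Enskog approximation is corrected by a Nash--Moser iteration that loses both derivatives and powers of $\eps$.
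\end{abstract}

\tableofcontents

\section{Introduction}

We study traveling waves $u^t(j)=U(j-\eta t)$ of a conservative scheme
\begin{equation}\label{scheme}
u^{t+1}=u^t-\nabla F[u^t],\qquad u^t:\ZZ\to\RR^n,
\end{equation}
for a system $u_t+f(u)_x=0$. The units are such that $\Delta t=\Delta x=1$, and
$$
\nabla u(x)=u(x)-u(x-1),\quad F[u](x)=F(u(x-L),\dots,u(x+L)),\quad F(u,\dots,u)=f(u).
$$
A \emph{discrete profile} of a shock $(u_-,u_+)$ of speed $\eta$ is a function $U$ on $\RR$ with
\begin{equation}\label{prof}
U(x-\eta)-U(x)+\nabla F[U](x)=0,\qquad U(\pm\infty)=u_\pm .
\end{equation}

When $\eta$ is rational, \eqref{prof} reduces to a recurrence in finite dimension. In this case profiles were obtained by Jennings \cite{J} for scalar monotone schemes. For weak shocks of systems they were obtained by Majda and Ralston \cite{MRa} for first-order schemes, and by Michelson \cite{Mi1} for third-order schemes. The dimension of the recurrence grows with the denominator of $\eta$, and these results for systems concern a fixed denominator.

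When $\eta$ is irrational there is no such reduction, and small divisors appear. Liu and Yu \cite{LY,Yu} treated Diophantine speeds for first-order schemes by parabolic estimates. Serre \cite{Se1} and Baiti, Bressan and Jenssen \cite{BBJ} showed that profiles of systems need not depend continuously on $\eta$ in $BV$. See \cite{Se2,Co} for accounts of the subject. For systems and schemes of order greater than one, we know of no existence result at any irrational speed. This is the case we consider.

Our first result, Theorem \ref{main}, gives profiles for third-order schemes whenever $\eta$ is Diophantine with constant $\eps^\ell$, where $\eps$ is the amplitude and $\ell$ is arbitrary. It covers all weak shocks outside a set of measure $O(\eps^\infty)$, and all rational speeds with denominator at most $\eps^{-\ell}$. Our second result, Theorem \ref{neg}, shows that at Liouville speeds the conclusion can fail, even if decay is given up and three of the four components are only required to be bounded. For third-order schemes the small divisors are therefore a real obstruction.

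The method comes from the construction of relaxation profiles by M\'etivier, Texier and Zumbrun \cite{MTZ}. As there, no reduction to a center manifold is made. One builds a Chapman--Enskog approximation of high order and inverts the linearized equation by comparison with the reduced equation. The inverse loses derivatives and powers of $\eps$, and both losses are overcome by a Nash--Moser scheme of the type of \cite{TZ}. The main difference is the origin of the loss of derivatives. Here it comes from waves that the shock radiates as it crosses the grid, which decay arbitrarily slowly. We first invert the linearized operator in spaces that allow such waves, with no loss of derivatives and no condition on $\eta$, in the manner of a limiting absorption principle \cite{Ag}. We then trade derivatives for decay.

The counterexample uses triangular systems, as in \cite{BBJ}, and the three-wave resonance of weakly nonlinear optics \cite{MRo}. We do not treat schemes of even order, nor uniqueness or stability of the profiles.

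\section{Model, assumptions, and the reduced equation}

Fix a base state $u_0$ and an odd integer $\nu=2m-1\ge3$. Let $F$ be smooth near $(u_0,\dots,u_0)$. Put $A=df$, $B_l(u)=\partial_lF(u,\dots,u)$ for $|l|\le L$, and
$$
G(u,\xi)=I-(1-e^{-i\xi})\sum_lB_l(u)e^{il\xi}.
$$

\begin{ass}\label{hyp}
The eigenvalues $a_1<\dots<a_n$ of $A(u_0)$ are real and simple, and the $p$th field is genuinely nonlinear.
\end{ass}

\begin{ass}\label{diss}
For $u$ near $u_0$, $G(u,\xi)=e^{-i\xi A(u)}+O(\xi^{2m})$, and the spectral radius of $G(u,\xi)$ is at most $1-c\xi^{2m}$ for $|\xi|\le\pi$, with $c>0$.
\end{ass}

\begin{exa}\label{RK}
Let $Jg(x)=\frac16(-g(x-1)+5g(x)+2g(x+1))$. The third-order upwind scheme with the Runge--Kutta method of \cite{SO} has the stages
$$
U^{(0)}=U,\quad U^{(1)}=U-\nabla Jf(U^{(0)}),\quad U^{(2)}=U-\tfrac14\nabla J\big(f(U^{(0)})+f(U^{(1)})\big)
$$
and the flux
$$
F[U]=J\big(\tfrac16f(U^{(0)})+\tfrac16f(U^{(1)})+\tfrac23f(U^{(2)})\big).
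$$
The symbol $s(\xi)$ of $\nabla J$ satisfies $s=i\xi+O(\xi^4)$ and $\re s=\frac13(1-\cos\xi)^2$. The matrix $G$ is the cubic Taylor polynomial of $e^{-sA}$, so its eigenvalues are $e^{-a_js}+O(a_j^4\xi^4)$. Hence Assumption \ref{diss} holds with $\nu=3$ when the $a_j$ are positive and small enough.
\end{exa}

For complex $\xi$ near $0$, the matrix $(I-G)/(1-e^{-i\xi})$ is close to $A(u)$ and has simple eigenvalues. Thus $G=\sum_j\mu_jP_j$, with projectors $P_j(u,\xi)$ analytic in $\xi$, and
\begin{equation}\label{mu}
\mu_j(u,\xi)=e^{-ia_j(u)\xi}-\beta_j(u)\xi^{2m}+O(\xi^{2m+1}),\qquad\beta_j>0 .
\end{equation}
Using this near $2\pi\ZZ$ and compactness elsewhere, we get
\begin{equation}\label{res}
|(z-G(u,\xi))^{-1}|\le C|1-e^{-i\xi}|^{-2m},\qquad |z|=1,\quad\xi\in\RR\setminus2\pi\ZZ .
\end{equation}

Let $u_-$ be near $u_0$. After an affine change of $u$, and subtraction of a constant from $F$, we have
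$$
u_-=0,\qquad f(0)=0,\qquad A(0)=\operatorname{diag}(a_j),\qquad da_p(0)e_p=1 .
$$
The weak Lax $p$-shocks with left state $u_-$ are parametrized by $\eps=a_p(u_-)-\eta>0$. They satisfy
$$
f(u_+)=\eta u_+,\qquad u_+=-2\eps e_p+O(\eps^2),\qquad a_p(u_+)-\eta=-\eps+O(\eps^2).
$$
Set $\beta=\beta_p(u_-)$ and $h=(\eps/\beta)^{1/\nu}$. The entry $G_{pp}(u_-,\xi)$ has the same expansion \eqref{mu} as $\mu_p$. We write $g_\perp$ for the components of $g$ other than $g_p$.

In the variable $y=hx$, the reduced equation is $u_t+uu_y+(-1)^m\partial_y^{2m}u=0$.

\begin{ass}\label{red}
(i) The equation $(-1)^m\phi^{(\nu)}=\frac12(1-\phi^2)$ has a solution with $\phi(\mp\infty)=\pm1$.

(ii) For no $\lambda\in i\RR$ does
\begin{equation}\label{eig}
\lambda w+\phi w'+(-1)^mw^{(2m)}=0
\end{equation}
have a nonzero solution that tends to $0$ at both ends.
\end{ass}

A stability hypothesis on the same scalar equation is made in \cite{Mi2}. The limiting characteristic equations of \eqref{eig} at $\pm\infty$ are $\lambda\mp\mu+(-1)^m\mu^{2m}=0$. For $\re\lambda\ge0$, $\lambda\neq0$, they have no imaginary root, and hence $m$ roots on each side of the imaginary axis. The root that vanishes at $\lambda=0$ is simple, with $\mu\sim\pm\lambda$, and is not among the decaying ones. So for every $\lambda\in i\RR$ the solutions decaying at $+\infty$ form a space of dimension $m$, as do those decaying at $-\infty$. Condition (ii) says that these spaces are complementary.

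\begin{prop}[\cite{KH,Mc,En}]\label{nu3}
Assumption \ref{red} holds for $\nu=3$, with $\phi$ odd.
\end{prop}

\begin{proof}
The solution $\phi$ exists \cite{KH} and is unique up to translation \cite{Mc}, so it can be taken odd. Engelberg \cite{En} proved that solutions of $w_t+\phi w_y=-w_{yyyy}$ decay exponentially in time in an $L^2$ norm with an exponential weight. Hence $\lambda+\phi\partial_y+\partial_y^4$ is invertible on that space for $\lambda\in i\RR$. It follows that the solutions of \eqref{eig} lying in that space near $+\infty$, and those lying in it near $-\infty$, form complementary subspaces of a space of dimension four. They are contained in the two decaying subspaces, each of dimension two, and so coincide with them.
\end{proof}

Fix $\theta>0$ smaller than $|\re\mu|$ for all roots of $\mu^\nu=\pm1$. Let $\cS_\theta$ be the class of smooth functions of $y$ all of whose derivatives, including that of order zero, are $O(e^{-\theta|y|})$. Then $\phi'\in\cS_\theta$. We write $\la y\ra=(1+y^2)^{1/2}$.

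\begin{lem}\label{ode}
(a) The map $\psi\mapsto(-1)^m\psi^{(\nu)}+\phi\psi$ sends $\cS_\theta$ onto $\cS_\theta$.

(b) Let $\lambda\in i\RR$ and $N\ge0$. If $\la y\ra^{N+2}g\in L^2$, the equation $\lambda w+\phi w'+(-1)^mw^{(2m)}=g$ has a unique decaying solution. Uniformly in $\lambda$,
$$
|\lambda|\,\|\la y\ra^Nw\|_{L^2}+\sum_{j\le2m}\|\la y\ra^Nw^{(j)}\|_{L^2}\le C_N\|\la y\ra^{N+2}g\|_{L^2}.
$$
\end{lem}

\begin{proof}
(a) The limiting equations are hyperbolic, with $m$ decaying solutions at each end. The operator is therefore Fredholm of index $2m-\nu=1$ in spaces with weight $e^{\theta|y|}$. If its kernel had dimension two, it would contain a nonzero element of mean zero. The primitive of that element would contradict (ii) at $\lambda=0$. So the operator is onto.

(b) For large $|\lambda|$ we have $|\lambda+\xi^{2m}|\ge(|\lambda|+\xi^{2m})/2$. The term $\phi w'$ and the commutators with the weight are then small perturbations.

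For bounded $\lambda$, write the equation as a first-order system. By the conjugation lemma \cite{MZ}, on each half-line a bounded change of variables with bounded inverse, locally uniform in $\lambda$, turns it into its constant coefficient limit. Integrate the decaying modes from $0$, and the others from infinity, in which direction their flow is bounded. By (ii), the two solutions can be matched at $0$ by adding decaying modes. For $j<2m$ and some $c>0$, this gives
$$
|w^{(j)}(y)|\le C\int_{|y'|\ge|y|}|g|+C\int e^{-c|y-y'|}|g(y')|\,dy'+Ce^{-c|y|}\|g\|_{L^1}.
$$
The first term is at most $C\la y\ra^{-N-3/2}\|\la y\ra^{N+2}g\|_{L^2}$. The estimate follows, using the equation for $w^{(2m)}$.
\end{proof}

\section{Chapman--Enskog approximation}

Let $Tg(x)=g(x-\eta)$. We look for an approximate profile in the form $\bar U(x)=\int_0^1V(x-t)\,dt$. Then $\bar U'=\nabla V$, so that
\begin{equation}\label{resid}
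T\bar U-\bar U+\nabla F[\bar U]=\nabla\cR,\qquad\cR:=F[\bar U]-\int_0^\eta V(\cdot-t)\,dt .
\end{equation}

\begin{prop}\label{CE}
There are $V_i\in\cS_\theta$, $i>\nu$, such that for every $K\ge\nu$ the function
$$
V^K(x)=\tfrac12(1-\phi(hx))u_++\sum_{\nu<i\le K}h^iV_i(hx)
$$
has a residual with $|\partial_x^j\cR|\le C_{j,K}h^Ke^{-\theta h|x|}$ for all $j$.
\end{prop}

\begin{proof}
Regard $\cR$ as a function of $(h,y)$. By the Rankine--Hugoniot relation it is a smooth function of $h\ge0$ with values in $\cS_\theta$. It is thus enough to cancel its Taylor coefficients in $h$.

The linear part of $V\mapsto\cR$ has the symbol $(e^{-i\eta\xi}-G(0,\xi))/i\xi$. Its off-diagonal entries are $O(\xi^\nu)$, and its $j$th diagonal entry is $a_j-\eta+O(\xi)$. Its $p$th diagonal entry is
$$
\eps+\beta(-1)^m(i\xi)^\nu+O(\eps|\xi|+|\xi|^{\nu+1}).
$$
The nonlinear part is $\frac12d^2f(0)(V,V)+O(\eps^2h)$, and $\partial_p^2f_p(0)=1$. Since $V^\nu=\eps(\phi-1)e_p+O(\eps^2)$, its residual satisfies $\cR_\perp=O(h^{2\nu})$ and
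$$
\cR_p=\eps^2\big((-1)^m\phi^{(\nu)}+\tfrac12(\phi^2-1)\big)+O(h^{2\nu+1})=O(h^{2\nu+1}).
$$

Suppose that $\cR_\perp=O(h^i)$ and $\cR_p=O(h^{i+\nu})$ for some $i>\nu$, and add $h^i\psi(y)$ to $V$. For $j\ne p$, $\cR_j$ changes by $h^i(a_j-a_p)\psi_j+O(h^{i+1})$. The component $\cR_p$ changes by
$$
\beta h^{i+\nu}\big((-1)^m\psi_p^{(\nu)}+\phi\psi_p+\text{terms linear in }\psi_\perp\big)+O(h^{i+\nu+1}).
$$
Choose first $\psi_\perp$, and then $\psi_p$ by Lemma \ref{ode}(a), to cancel the leading coefficients. This replaces $i$ by $i+1$.
\end{proof}

We write $\bar U^K$ for the average of $V^K$, and
$$
U_0(x)=\tfrac12(u_-+u_+)+\tfrac12(u_--u_+)\phi(hx).
$$
Then $\partial_x^j(\bar U^K-U_0)=O(\eps h^{j+1}e^{-\theta h|x|})$.

\section{Statement of the main theorems}

We say that $\eta\in\cD(\gamma,\tau)$ if, for every integer $k\ge1$, either $k\eta\in\ZZ$ or $\operatorname{dist}(k\eta,\ZZ)\ge\gamma k^{-\tau}$. The Liouville numbers are those that belong to no $\cD(\gamma,\tau)$ with $\gamma>0$.

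\begin{theo}\label{main}
Let Assumptions \ref{hyp} and \ref{diss} hold with $\nu=3$, or let them hold with $\nu\ge5$ together with Assumption \ref{red}. Let $\tau\ge1$, and let $\ell\ge2$ be an integer. There are $\eps_0,C>0$ such that, for $u_-$ near $u_0$, every Lax $p$-shock with
$$
0<\eps\le\eps_0,\qquad\eta\in\cD(\eps^\ell,\tau)
$$
has a discrete profile $U\in C^\ell(\RR)$. For $j\le\ell$ and $\nu\le K\le\nu+\ell$, it satisfies
\begin{equation}\label{bds}
\begin{aligned}
|\partial_x^j(U-\bar U^K)|&\le Ch^{K+1+j}\la hx\ra^{-\ell},\\
|\partial_x^j(U-U_0)|&\le C\eps h^{1+j}\la hx\ra^{-\ell}.
\end{aligned}
\end{equation}
In particular, $U$ has bounded variation.
\end{theo}

\begin{cor}
Under the same assumptions, the following hold for every $\ell\ge2$.

(a) For fixed $u_-$ and small $\eps_1$, all shocks with $\eps\in(0,\eps_1)$ have a profile, except for a set of $\eps$ of measure $O(\eps_1^\ell)$.

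(b) All sufficiently weak shocks whose speed is rational with denominator at most $\eps^{-\ell}$ have a profile.

(c) If $\eta$ is not a Liouville number, all sufficiently weak shocks of speed $\eta$ have a profile.
\end{cor}

\begin{proof}
In an interval of length at most one, the set where $\operatorname{dist}(k\eta,\ZZ)<\eps_1^\ell k^{-2}$ has measure $O(\eps_1^\ell k^{-2})$. Summing over $k$ gives (a). Parts (b) and (c) are immediate from the definition of $\cD$.
\end{proof}

For the converse we use the system
\begin{equation}\label{sys}
\begin{aligned}
\partial_tu+\partial_x(u^2/2)&=0,&\qquad\partial_tv_1+\partial_x(2\eta v_1+g(u))&=0,\\
\partial_tv_2+\partial_x(4\eta v_2+g(u))&=0,&\qquad\partial_tw+\partial_x(\tfrac52\eta w+v_1v_2)&=0,
\end{aligned}
\end{equation}
with the scheme of Example \ref{RK}. For small $\eta>0$, Assumptions \ref{hyp} and \ref{diss} hold at $(\eta,0,0,0)$ with $p=1$ and $\nu=3$.

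\begin{theo}\label{neg}
For every sufficiently small Liouville number $\eta>0$ there are $g\in C^\infty(\RR)$ and a sequence $\eps_i\to0$ with the following properties. The states $(\eta+\eps_i,0,0,0)$ and $(\eta-\eps_i,0,0,0)$ form a Lax shock of \eqref{sys} of speed $\eta$. Given any $C$, for all large $i$ this shock has no measurable profile $U=(u,v_1,v_2,w)$ such that
\begin{equation}\label{class}
\|U\|_{L^\infty}\le C,\qquad|\partial_x^j(u-\eta-\eps_i\phi(h_ix))|\le C\eps_ih_i^{1+j},\quad j\le2 .
\end{equation}
\end{theo}

The profiles of Theorem \ref{main} satisfy \eqref{class}. Theorem \ref{neg} says nothing about possible profiles whose first component is far from every translate of the reduced one.

\section{Outline of the proof}

\subsection{Linear and nonlinear perturbation equations}

Let $\bar U=\bar U^K$, with $K$ large. By \eqref{resid}, $U=\bar U+\nabla\Phi$ solves the equation in \eqref{prof} as soon as
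\begin{equation}\label{pert}
\cF(\Phi):=(T-1)\Phi+F[\bar U+\nabla\Phi]-F[\bar U]+\cR=0 .
\end{equation}
The linearization at $\Phi=0$ is
$$
\cM=T-1+\cB\nabla,\qquad\cB g=\sum_l\bar B_l(x)g(x+l),\qquad\bar B_l=\partial_lF[\bar U].
$$
We write $\cB_\pm$ and $\cM_\pm=T-G(u_\pm,D)$ for the limiting operators, where $D=-i\partial_x$. By Proposition \ref{CE},
\begin{equation}\label{coef}
\begin{gathered}
|\partial_x^j(\bar B_l-B_l(u_\pm))|\le C_j\eps h^je^{-\theta h|x|},\qquad\pm x\ge0,\\
\partial_x^j\Big(\sum_l(\bar B_l-B_l(u_-))_{pp}-\eps(\phi(hx)-1)\Big)=O(\eps h^{1+j}).
\end{gathered}
\end{equation}
The linear analysis uses nothing else about $\bar U$.

\subsection{Functional analytic setting}

For integers $s\ge0$ and $N$, let
$$
\|g\|_{s,N}=\sum_{j\le s}\|\la hx\ra^N\partial_x^jg\|_{L^2},\qquad
|\Phi|_s=\|\Phi\|_{s,-1}+\|\nabla\Phi\|_{s,\ell}+\|(T-1)\Phi\|_{s,\ell}.
$$
Constants implied by $\lesssim$ are independent of $\eps$, $u_-$ and the frequency $\omega$ introduced below. They may depend on $s,N,K$. \emph{The exponents in the losses $h^{-C}$ never depend on $K$.}

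We fix an even smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We also fix smooth functions $\chi_\pm$ with $\chi_++\chi_-=1$ and $\chi_\pm=0$ for $\pm x\le-1$.

Moser's inequalities, applied after multiplication by the weights, give for $s\ge1$
\begin{equation}\label{moser}
\|ab\|_{s,N+N'}\lesssim\|a\|_{s,N}\|b\|_{1,N'}+\|a\|_{1,N}\|b\|_{s,N'}.
\end{equation}
They also give $\|b(\cdot,W)\|_{s,\ell}\lesssim\|W\|_{s,\ell}$ when $\|W\|_{1,\ell}$ is small, for any function $b(x,W)$ with bounded derivatives and $b(x,0)=0$.

\subsection{Nash--Moser iteration}

\begin{prop}\label{inv}
There is an integer $r=r(\ell,\tau)$ such that, for all $\bar s\ge s_0>r$, there is $\kappa$, independent of $K$, with the following property. If $\eps$ is small, $\eta\in\cD(\eps^\ell,\tau)$, $|\Phi|_{s_0}\le h^\kappa$ and $|\Phi|_{\bar s}<\infty$, then $\cF'(\Phi)$ has a right inverse $\Psi$ with
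$$
|\Psi g|_{s-r}\le h^{-\kappa}\big(\|g\|_{s,\ell}+|\Phi|_s\|g\|_{s_0,\ell}\big),\qquad s_0\le s\le\bar s .
$$
\end{prop}

This is proved in Sections \ref{trans}--\ref{exist}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $s_0=\max(r,\ell)+1$ and $\bar s=s_0+9r+10$. We apply Lemma \ref{NM} with the norms $|\cdot|_s$ and $\|\cdot\|_{s,\ell}$, the smoothing operators $\chi(D/\Theta)$, and $\Lambda=h^{-\kappa}$. Hypothesis \eqref{nm1} follows from Moser's inequalities, and \eqref{nm2} is Proposition \ref{inv}.

Let $\Theta_0=h^{-\kappa'}$ with $\kappa'=\max(8\kappa,2\ell+\nu+1)$. Since $\|\cF(0)\|_{s_0,\ell}\lesssim h^{K-1/2}$, the smallness condition holds once $K>(4r+4)\kappa'+1$ and $\eps$ is small. We obtain a solution of \eqref{pert} with $\|\nabla\Phi\|_{\ell+1,\ell}\le h^{2\ell+\nu+1}$. Sobolev embedding and Proposition \ref{CE} give \eqref{bds}.
\end{proof}

\section{Transverse and high frequency estimates}\label{trans}

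Define $\omega_k\in(-\pi,\pi]$ by $e^{-i\omega_k}=e^{-2\pi ik\eta}$. Integer shifts commute with multiplication by $e^{2\pi ikx}$, so
\begin{equation}\label{harm}
\cM(e^{2\pi ikx}g)=e^{2\pi ikx}\cM^{\omega_k}g,\qquad\cM^\omega:=e^{-i\omega}T-1+\cB\nabla .
\end{equation}
We define $\cM^\omega_\pm$ in the same way. In this section and the next, $\omega\in[-\pi,\pi]$ is arbitrary.

A function is called \emph{band-limited} if its Fourier transform is supported in $[-\frac{3\pi}2,\frac{3\pi}2]$. Then $\|g\|_{s,N}\lesssim\|g\|_{0,N}$. We fix $\chi_1\in C_c^\infty(-2\pi,2\pi)$ equal to $1$ on that interval.

\subsection{The limiting operators}

\begin{lem}\label{ker}
There is $\sigma_0>0$ with the following property. Let $c=a_j(u_\pm)-\eta$, $0<\sigma\le\sigma_0$ and $\sigma^\nu\le\sigma_0|c|$. Then there is a matrix function $K_j$ such that $\cM^\omega_\pm K_j$ has Fourier transform $\chi(\xi/\sigma)P_j(u_\pm,\xi)$, and
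$$
|K_j(x)|\le C_N|c|^{-1}\big(1_{cx>0}+\la\sigma x\ra^{-N}\big)\quad\text{for all }N .
$$
\end{lem}

\begin{proof}
Write $\mu_j=e^{-i\eta\xi-\psi(\xi)}$. Then $\psi=ic\xi+O(\xi^{2m})$, and $\re\psi\ge0$ on the real axis. On the disc $|\xi|\le6\sigma$ we have $|\psi'/(ic)-1|\le1/10$ and
$$
q(\xi):=e^{-i\omega-i\eta\xi}-\mu_j=(\psi-i\omega)b,
$$
where $b$ and $1/b$ are analytic and bounded.

If $|\omega|\ge4|c|\sigma$, then $|q|\gtrsim|c|\sigma$ on $|\xi|\le3\sigma$. Take $\hat K_j=\chi(\xi/\sigma)P_j/q$. The bound follows from Cauchy's estimates.

If $|\omega|<4|c|\sigma$, Rouch\'e's theorem gives a zero $\xi_*$ in the disc, and
$$
\psi-i\omega=ic(\xi-\xi_*)\tilde b,\qquad|\tilde b-1|\le1/10 .
$$
Taking real parts at $\xi=\re\xi_*$ gives $c\im\xi_*\ge0$. Hence the fundamental solution
$$
E(x)=\operatorname{sgn}(c)\,1_{cx>0}\,e^{i\xi_*x}
$$
of $\partial_x-i\xi_*$ is bounded by $1_{cx>0}$. Take $K_j=c^{-1}k*E$, where $\hat k=\chi(\xi/\sigma)P_j/(b\tilde b)$. Since $|k(x)|\lesssim\sigma\la\sigma x\ra^{-N-1}$, the bound follows.
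\end{proof}

Our first approximate inverse has an error that is localized but not small.

\begin{prop}\label{outer}
There are $C_0$ and a linear operator $\cP^\omega_{\rm out}$ such that, for band-limited $g$ and all $s,N$,
$$
\|\cP^\omega_{\rm out}g\|_{s,-1}+\|\cM^\omega\cP^\omega_{\rm out}g-g\|_{s,N}\lesssim h^{-C_0}\|g\|_{0,1}.
$$
\end{prop}

\begin{proof}
Since $|a_j(u_\pm)-\eta|\gtrsim\eps$, Lemma \ref{ker} applies to every $j$ with $\sigma=h^2$. Let $E_\pm$ be the sum of the $K_j$ and of the inverse Fourier transform of
$$
(1-\chi(\xi/h^2))\chi_1(\xi)\big(e^{-i\omega-i\eta\xi}-G(u_\pm,\xi)\big)^{-1}.
$$
Then $\cM^\omega_\pm(E_\pm*g)=g$, and $|E_\pm|\lesssim h^{-4m}$ by \eqref{res}. So $E_\pm*g$ and its derivatives are $O(h^{-4m-1/2}\|g\|_{0,1})$ in $L^\infty$.

Set $\cP^\omega_{\rm out}g=\sum_\pm\chi_\pm(E_\pm*g)$. The error is
$$
\sum_\pm\big([\cM^\omega,\chi_\pm]+\chi_\pm(\cB-\cB_\pm)\nabla\big)(E_\pm*g).
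$$
By \eqref{coef}, the coefficients of these operators are $O(e^{-\theta h|x|})$, together with their derivatives.
\end{proof}

\subsection{Estimates with a small error}

From now on $\sigma=h^{1/(4m)}$, so that $\sigma^{2m}=h^{1/2}$, and $N\ge1$.

\begin{lem}\label{hi}
For band-limited $g$ there is $X$, linear in $g$, with
$$
\|X\|_{s,N}\lesssim h^{-1/2}\|g\|_{0,N},\qquad\|\cM^\omega X-(1-\chi(D/\sigma))g\|_{s,N}\lesssim h\|g\|_{0,N}.
$$
\end{lem}

\begin{proof}
Apply to $g$ the multiplier
$$
(1-\chi(\xi/\sigma))\chi_1(\xi)\big(e^{-i\omega-i\eta\xi}-G(u_-,\xi)\big)^{-1}.
$$
By \eqref{res}, its $j$th derivative is $O(h^{-(j+1)/2})$. The weight $hx$ acts as $ih\partial_\xi$, which gives the first bound. The error is $(\cB-\cB_-)\nabla X$, of relative size $\eps h^{-1/2}$.
\end{proof}

\begin{lem}\label{perp}
Suppose that $g_p=0$ and $\|\partial_x^jg\|_{0,N+2}\lesssim\sigma^jY$ for all $j$. There is $X$, linear in $g$, with
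$$
\|X\|_{s,-1}\lesssim h^{-1}Y,\qquad\|\cM^\omega X-g\|_{s,N}\lesssim\sigma^{1/2}Y .
$$
\end{lem}

\begin{proof}
Apply Lemma \ref{ker} with $\sigma^{1/2}$ in place of $\sigma$, at the state $u_+$ for $j>p$ and at the state $u_-$ for $j<p$. Set $X=\sum_{j\ne p}K_j*g$. Then
$$
\cM^\omega X=\sum_{j\ne p}\chi(D/\sigma^{1/2})P_j(u_\pm,D)g+\sum_{j\ne p}(\cB-\cB_\pm)\nabla(K_j*g).
$$
On the support of the cutoff, $P_j(u_\pm,\xi)=e_je_j^T+O(\sigma^{1/2}+\eps)$. Moreover,
$$
\|(1-\chi(D/\sigma^{1/2}))g\|_{s,N}\lesssim\sigma^{-1/2}\|\partial_xg\|_{s,N}\lesssim\sigma^{1/2}Y .
$$
So the first sum differs from $g$ by $O(\sigma^{1/2}Y)$.

For $j>p$ we have $c>0$. The kernel bound and the Cauchy--Schwarz inequality show that $K_j*g$ and its derivatives are $O(h^{-1/2}Y)$ for $x\ge0$, and $O(h^{-1/2}\la hx\ra^{-N-3/2}Y)$ for $x\le0$. The coefficients of $\cB-\cB_+$ are $O(\eps)$ and decay exponentially for $x\ge0$. The corresponding term of the second sum therefore has norm $O(\eps h^{-1}Y)$. The case $j<p$ is symmetric.
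\end{proof}

\section{Linearized Chapman--Enskog estimate}

The low frequencies of the principal component remain. We treat them by comparison with the reduced equation.

\begin{lem}\label{princ}
Let $g$ be scalar, with $\|\partial_x^jg\|_{0,N+4}\lesssim\sigma^jY$ for all $j$. There is $X$, linear in $g$, with $\|X\|_{s,N}\lesssim h^{-2m}Y$ and
$$
\|(\cM^\omega X)_p-g\|_{s,N}\lesssim\sigma Y,\qquad\|\partial_x^j(\cM^\omega X)_\perp\|_{0,N+2}\lesssim\sigma^jY\quad\text{for all }j .
$$
\end{lem}

\begin{proof}
Let $w$ be the decaying solution of
$$
-i\omega w+\cD_0w=g,\qquad\cD_0:=\eps\phi(hx)\partial_x+\beta(-1)^m\partial_x^{2m}.
$$
After division by $\eps h=\beta h^{2m}$, this is the equation of Lemma \ref{ode}(b) with $\lambda=-i\omega/(\eps h)$. We claim that
\begin{equation}\label{west}
|\omega|\,\|\partial_x^jw\|_{0,N+2}+\sum_{i\le2m}h^{2m-i}\|\partial_x^{i+j}w\|_{0,N+2}\lesssim\sigma^jY .
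\end{equation}
For $j=0$ this is that lemma. For $j>0$, differentiate the equation and use induction. The commutators contain derivatives of $\phi(hx)$. These decay exponentially, and each derivative brings a factor $h\le\sigma$.

Write $e^{-i\omega}-1=-i\omega b$, where $|b|\asymp1$ and $|b^{-1}-1|\lesssim|\omega|$. Set $X=b^{-1}we_p$. Then
$$
\cM^\omega X=-i\omega Tw\,e_p+b^{-1}\big(\cM_-+(\cB-\cB_-)\nabla\big)we_p .
$$
By Assumption \ref{diss}, \eqref{coef} and Taylor's formula, the transverse components of the second term consist of averages of translates of $w^{(2m)}$ and $\eps w'$. The coefficients have $j$th derivatives $O(h^j)$. So \eqref{west} gives the bound on $(\cM^\omega X)_\perp$.

Similarly, since $a_p-\eta=\eps$,
$$
(\cM^\omega X)_p-g=-i\omega(T-1)w+(b^{-1}-1)\cD_0w+O(\eps hw')+O(\eps w'')+O(w^{(2m+1)}),
$$
where the remainders are averages of the same kind. By \eqref{west}, the first term and the three remainders are $O(\sigma Y)$. The second term is $O((\eps\sigma+\sigma^{2m})Y)$.
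\end{proof}

\begin{prop}\label{inner}
Let $\delta=1/(8m)$. There is a linear operator $\cP^\omega_{\rm in}$ such that, for band-limited $g$, all $s$ and all $N\ge1$,
$$
\|\cP^\omega_{\rm in}g\|_{s,-1}\lesssim h^{-2m}\|g\|_{0,N+4},\qquad
\|\cM^\omega\cP^\omega_{\rm in}g-g\|_{s,N}\lesssim h^\delta\|g\|_{0,N+4}.
$$
\end{prop}

\begin{proof}
Let $\tilde g=\chi(D/\sigma)g$. Then $\|\partial_x^j\tilde g\|_{0,N+4}\lesssim\sigma^j\|g\|_{0,N+4}$. Apply Lemma \ref{hi} to $g$. Apply Lemma \ref{princ} to $\tilde g_p$, and call the result $X$. Apply Lemma \ref{perp} to $(\tilde g-\cM^\omega X)_\perp$. The sum of the three functions has the stated properties, since $\sigma^{1/2}=h^\delta$.
\end{proof}

\section{Existence for the linearized problem}\label{exist}

\subsection{Summation of the harmonics}

\begin{prop}\label{lap}
Given $\bar s$, for small $\eps$ and every $\eta$ the operator $\cM$ has a right inverse $\cE$ with
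$$
\|\cE g\|_{s,-1}\le h^{-C_1}\|g\|_{s,1},\qquad0\le s\le\bar s .
$$
\end{prop}

\begin{proof}
Choose $\chi_0\in C_c^\infty(-\frac{3\pi}2,\frac{3\pi}2)$ with $\sum_k\chi_0(\xi-2\pi k)=1$. Put $g_k=\chi_0(D)(e^{-2\pi ikx}g)$, so that $g=\sum_ke^{2\pi ikx}g_k$. For $N\ge0$, Plancherel's theorem gives
\begin{equation}\label{an}
\sum_k\la k\ra^{2s}\|g_k\|_{0,N}^2\lesssim\|g\|_{s,N}^2 .
\end{equation}
Conversely, for any $N$ and any functions $X_k$,
\begin{equation}\label{syn}
\Big\|\sum_ke^{2\pi ikx}X_k\Big\|_{s,N}^2\lesssim\sum_k\la k\ra^{2s}\|X_k\|_{s+1,N}^2 .
\end{equation}
By Leibniz' rule it is enough to prove \eqref{syn} for $s=0$. Let $\tilde X(x,t)=\la hx\ra^N\sum_ke^{2\pi ikt}X_k(x)$. Sobolev's inequality on unit intervals gives
$$
\sum_{j\in\ZZ}|\tilde X(t+j,t)|^2\lesssim\|\tilde X(\cdot,t)\|^2_{H^1}.
$$
Integrate over $t\in[0,1]$ and use Parseval's identity.

Define $\cP_{\rm in}g=\sum_ke^{2\pi ikx}\cP_{\rm in}^{\omega_k}g_k$, and define $\cP_{\rm out}$ likewise. Let $e_{\rm in}=\cM\cP_{\rm in}-I$ and $e_{\rm out}=\cM\cP_{\rm out}-I$. By \eqref{harm}, \eqref{an}, \eqref{syn} and Propositions \ref{outer} and \ref{inner},
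$$
\|e_{\rm in}g\|_{s,N}\lesssim h^\delta\|g\|_{s,N+4},\qquad\|e_{\rm out}g\|_{s,N}\lesssim h^{-C_0}\|g\|_{s,1}.
$$

The first error is small but loses decay, and the second is large but gains decay. We combine them by setting
$$
\cP g=\cP_{\rm in}\big(\chi(hx/\varrho)g\big)+\cP_{\rm out}\big((1-\chi(hx/\varrho))g\big),\qquad\varrho=h^{-\delta/8}.
$$
Then $e=\cM\cP-I$ satisfies
$$
\|eg\|_{s,N}\lesssim\big(h^\delta\varrho^4+h^{-C_0}\varrho^{1-N}\big)\|g\|_{s,N}.
$$
As $C_0$ does not depend on $N$, we can fix $N$ so that both terms tend to zero with $h$. For small $h$, $I+e$ is then invertible in the norms $\|\cdot\|_{s,N}$, $s\le\bar s$. Take
$$
\cE=\cP_{\rm out}-\cP(I+e)^{-1}e_{\rm out}.
$$
Since $\cM$ is real, we may replace $\cE g$ by its real part when $g$ is real.
\end{proof}

\subsection{Small divisors and proof of the main estimate}

The arithmetic of $\eta$ enters only through the following lemma.

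\begin{lem}\label{sd}
Let $\eta\in\cD(\eps^\ell,\tau)$, and let $r_0$ be an integer with $r_0\ge2m\tau(\ell+1)$. The symbols
$$
\fm_\pm(\xi)=(1-e^{-i\xi})\big(e^{-i\eta\xi}-G(u_\pm,\xi)\big)^{-1}
$$
are smooth on $\RR$, and their derivatives have polynomial growth. For $0\le N\le\ell$,
$$
\|\fm_\pm(D)g\|_{s,N}\lesssim h^{-C}\|g\|_{s+r_0,N}.
$$
\end{lem}

\begin{proof}
Let $\xi=2\pi k+\zeta$ with $|\zeta|\le\pi$.

If $\omega_k\ne0$, the inverse matrix is $O(|\omega_k|^{-1})$ for $|\zeta|\le c|\omega_k|$. It is $O(|\omega_k|^{-2m})$ for the other $\zeta$, by \eqref{res}.

If $\omega_k=0$, the matrix $(e^{-i\eta\zeta}-G)/i\zeta=A(u_\pm)-\eta+O(\zeta)$ is smooth. Its inverse is $O(\eps^{-1})$ for $|\zeta|\le c\eps$, and $O(\eps^{-2m})$ for the other $\zeta$.

In both cases, differentiating the inverse gives
$$
|\partial_\xi^j\fm_\pm|\lesssim(\eps^{-\ell}\la\xi\ra^\tau)^{2m(j+1)}.
$$
The estimate follows from Plancherel's theorem.
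\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
Let $r=2r_0$ and $W=\nabla\Phi$. We have $\cF'(\Phi)=\cM+b\nabla$, where $b$ is a difference operator whose coefficients are $O(\|W\|_{s,\ell})$ in the norm $\|\cdot\|_{s,\ell}$. By \eqref{moser},
\begin{equation}\label{bX}
\|b\nabla X\|_{s,\ell-1}\lesssim\|W\|_{1,\ell}\|X\|_{s,-1}+\|W\|_{s,\ell}\|X\|_{1,-1}.
\end{equation}
In this proof we write $\preceq$ for inequalities with a factor $h^{-C}$, and put
$$
Y_s=\|g\|_{s,\ell}+\|W\|_{s,\ell}\|g\|_{s_0,\ell}.
$$

\emph{Existence.} Take $\kappa>C_1+1$, and define $X=\Psi g=\sum_{i\ge0}(-\cE b\nabla)^i\cE g$. Since $\ell-1\ge1$, Proposition \ref{lap} and \eqref{bX} show that the terms decrease geometrically in $\|\cdot\|_{1,-1}$. Using this in \eqref{bX} gives convergence for all $s\le\bar s$, with
$$
\|X\|_{s,-1}\preceq Y_s,\qquad\|X\|_{1,-1}\preceq\|g\|_{s_0,\ell}.
$$

\emph{Decay.} We have $\fm_\pm(D)\cM_\pm=\nabla$ on tempered distributions. Hence
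\begin{equation}\label{rep}
\nabla X=\sum_\pm\fm_\pm(D)\cM_\pm(\chi_\pm X),
\end{equation}
where
$$
\cM_\pm(\chi_\pm X)=\chi_\pm g-\chi_\pm b\nabla X-\chi_\pm(\cB-\cB_\pm)\nabla X+[\cM_\pm,\chi_\pm]X .
$$
The last two terms have exponentially decaying coefficients, so they are $\preceq Y_s$ in $\|\cdot\|_{s,\ell}$. By \eqref{bX} and Lemma \ref{sd}, we first obtain
$$
\|\nabla X\|_{s-r_0,0}\preceq Y_s .
$$
For $s=s_0$ this gives $\|\nabla X\|_{1,0}\preceq\|g\|_{s_0,\ell}$. Now \eqref{moser} yields the improved bound $\|b\nabla X\|_{s-r_0,\ell}\preceq Y_s$. A second use of \eqref{rep} gives
$$
\|\nabla X\|_{s-r,\ell}\preceq Y_s .
$$
Finally, $(T-1)X=g-\cB\nabla X-b\nabla X$ obeys the same bound. Enlarging $\kappa$ completes the proof.
\end{proof}

\begin{rem}
The harmonic $k$ radiates transverse waves that decay over a length $|\omega_k|^{-2m}$. Lemma \ref{sd} bounds this length by a power of $k$, which is a loss of derivatives. The decay cannot be given up, since $W$ must be localized for $b\nabla$ to be a perturbation of $\cM$ in Proposition \ref{lap}. This is why we use a Nash--Moser scheme. The next section shows what the radiated waves can do when $\omega_k$ is too small.
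\end{rem}

\section{Nonexistence at Liouville speeds}

We prove Theorem \ref{neg}. Here $\nu=3$, and $\phi$ is the odd solution of $\phi'''=\frac12(1-\phi^2)$.

\subsection{Choice of the flux}

\begin{lem}
The function $\phi$ vanishes only at $0$, and $\phi'(0)<0$.
\end{lem}

\begin{proof}
Let
$$
H=\phi'\phi''-\tfrac12\phi+\tfrac16\phi^3,\qquad Q=\tfrac13\phi'^3+\tfrac1{24}(3-\phi^2)^2 .
$$
Then $H'=\phi''^2$ and $Q'=\phi'H$. Since $H(0)=0$ and $\phi$ is analytic, $H>0$ for $y>0$.

Suppose that $\phi\ge0$ somewhere on $(0,\infty)$. Then its maximum over $[0,\infty)$ is attained at a positive point, where $H>0$ forces $\phi>\sqrt3$. At the last point $y_1$ where $\phi=\sqrt3$ we have $\phi'\phi''>0$, so $\phi'<0$ and $Q(y_1)<0$. As long as $\phi'<0$, $Q$ decreases, and thus $\phi'^3\le3Q(y_1)$. So $\phi'$ stays below a negative constant, which is absurd.

Hence $\phi<0$ on $(0,\infty)$. Since $\phi''(0)=0$ and $\phi'''(0)>0$, this also excludes $\phi'(0)=0$.
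\end{proof}

We can therefore fix $y_*<0$ near $0$ such that $\phi'(y_*)<0$ and the value $\phi_*=\phi(y_*)\in(0,1)$ is taken only once.

Since $\eta$ is a Liouville number, there are reduced fractions $p_i/k_i$, with $k_1$ large and $k_{i+1}\ge k_i^{10}$, such that
$$
0<2\pi|k_i\eta-p_i|\le k_i^{-i^2}.
$$
Put $\eps_i=k_i^{-6}$, so that $h_i\asymp k_i^{-2}$. Put also $t_i=k_i^{-i}$ and $\varsigma_i=\eps_ih_i|\phi'(y_*)|$. Define $g=\sum_ig_i$, where
$$
g_i(u)=t_i\,\chi(z)\cos(2\pi k_iz),\qquad z=(u-\eta-\eps_i\phi_*)/\varsigma_i .
$$
The $j$th derivative of $g_i$ is $O(k_i^{9j-i})$, so $g$ is smooth. Also $g(\eta\pm\eps_i)=0$, so the states of Theorem \ref{neg} form a Lax shock.

Suppose that a profile satisfying \eqref{class} exists for arbitrarily large $i$. We drop the index $i$ from $\eps,h,k,t,\varsigma$ and write $\omega=\omega_k$. Then $|\omega|$ is smaller than any fixed power of $th$ when $i$ is large. Implied constants may depend on $\eta$ and $C$, but not on $i$.

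Let $c_1=\eta$, $c_2=3\eta$ and $c_3=\frac32\eta$ be the speeds of $v_1,v_2,w$ relative to the shock. They satisfy the resonance relation
\begin{equation}\label{triad}
1/c_1+1/c_2=2/c_3 .
\end{equation}
In this section $\mu_j$ and $\beta_j$, $j=1,2,3$, refer to these three fields.

\subsection{The radiated waves}

For $j=1,2$, the profile equation for $v_j$ reads
$$
(T-\mu_j(D))v_j=-\nabla\Gamma_j,\qquad\Gamma_j=\sum_{s=0}^2b_{js}(D)g(u^{(s)}).
$$
Here $u^{(s)}$ are the stages of Example \ref{RK}. The $b_{js}$ are trigonometric polynomials whose values at $0$ are $\frac16,\frac16,\frac23$.

By \eqref{class} and the formulas for the stages, each $u^{(s)}$ satisfies the estimate of \eqref{class} for derivatives of order $0$ and $1$, with a larger constant. Its second derivative is $O(\eps h^2)$. We examine the terms of $g(u^{(s)})$ in turn.

The terms $g_{i'}(u^{(s)})$ with $i'<i$ vanish. Those with $i'>i$ are supported in a bounded interval around $0$, and their sum is $o(t)$. The term $g_i(u^{(s)})$ is supported in an interval of bounded length near $y_*/h$. On this interval $z=-(x-x_s)+O(h)$ for some $x_s$. Since $kh\to0$ and $k\to\infty$,
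$$
\int g(u^{(s)})e^{-2\pi ikx}dx=t\,e^{-2\pi ikx_s}\Big(\tfrac12\int\chi+o(1)\Big).
$$
As $\frac23-\frac16-\frac16=\frac13$ and $\int\chi\ge2$, we obtain
\begin{equation}\label{Gam}
|\hat\Gamma_j(2\pi k)|\ge t/4,\qquad|\hat\Gamma_j(\xi)|\lesssim\la\re\xi\ra^{-2}\quad\text{for }|\im\xi|\le2h .
\end{equation}
The second bound holds because $\Gamma_j$ and $\Gamma_j''$ are bounded, with support of bounded measure in $|x|\lesssim1/h$.

Since $\eta$ is irrational, $e^{-i\eta\xi}-\mu_j$ has no real zero other than the simple zero $\xi=0$. So, up to a constant, $v_j$ is the sum over $k'\in\ZZ$ of the Schwartz functions
$$
v_{j,k'}(x)=-\frac1{2\pi}\int\chi_0(\xi-2\pi k')\,\frac{(1-e^{-i\xi})\hat\Gamma_j(\xi)}{e^{-i\eta\xi}-\mu_j(\xi)}\,e^{ix\xi}\,d\xi .
$$
We estimate these for $x\ge\frac12\omega^{-4}$.

If $k'=0$ or $|\omega_{k'}|\ge|\omega|^{1/2}$, the proof of Lemma \ref{sd} and \eqref{Gam} bound the second derivative of the amplitude by $C\omega^{-6}\la k'\ra^{-2}$. Two integrations by parts give $v_{j,k'}=O(\omega^2\la k'\ra^{-2})$.

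For the other $k'$, the denominator has a simple zero at
\begin{equation}\label{pole}
\xi_{j,k'}=2\pi k'+\omega_{k'}/c_j+i\beta_j\omega_{k'}^4/c_j^5+O(\omega_{k'}^5),
\end{equation}
by \eqref{mu}. With $\zeta=\xi-2\pi k'$, move the contour to $\zeta+ih\chi(2\zeta)$. This changes it only where $\chi_0=1$, and crosses only that zero. On the new contour the denominator is $\gtrsim h$, so an integration by parts bounds the integral by $h^{-C}x^{-1}\la k'\ra^{-2}$. Hence
$$
v_{j,k'}=A_{j,k'}e^{i\xi_{j,k'}x}+O(\omega^2\la k'\ra^{-2}),\qquad
|A_{j,k'}|\asymp|\omega_{k'}|\,|\hat\Gamma_j(\xi_{j,k'})| .
$$
In this range of $x$ we have $|\omega_{k'}|e^{-c\omega_{k'}^4x}\lesssim|\omega|$, and therefore
\begin{equation}\label{amp}
|A_{j,k'}e^{i\xi_{j,k'}x}|\lesssim|\omega|\la k'\ra^{-2}.
\end{equation}
The series thus converges uniformly there. Since $v_j(+\infty)=0$, the constant is zero.

By \eqref{amp}, the terms with $|k'|>k|\omega|^{-1/4}$ contribute $O(|\omega|^{5/4})$. If $|k'|\le k|\omega|^{-1/4}$ and $k$ does not divide $k'$, then $|\omega_{k'}|\ge1/k>|\omega|^{1/2}$. If $k'=qk$ lies in this range, then $\omega_{k'}=q\omega$. We conclude that, for $x\ge\frac12\omega^{-4}$,
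\begin{equation}\label{vexp}
v_j(x)=\sum_{0<|q|\le|\omega|^{-1/4}}A_{j,qk}\,e^{i\xi_{j,qk}x}+O(|\omega|^{5/4}),\qquad v_j=O(\omega).
\end{equation}
Moreover, $|A_{j,k}|\gtrsim t|\omega|$ by \eqref{Gam} and Cauchy's estimates.

\subsection{The resonant interaction}

For $x\ge\omega^{-4}$, the profile equation for $w$ is
\begin{equation}\label{weq}
(T-\mu_3(D))w=-\nabla\mathfrak B(v_1,v_2).
\end{equation}
Here $\mathfrak B$ is a bilinear difference operator. Its symbol is $2\pi$-periodic in each variable and equals $1$ at the origin. We test \eqref{weq} against
$$
Z(x)=\chi(\omega^4x-4)e^{-i\xi_3x},\qquad\xi_3=4\pi k+2\omega/c_3 .
$$
By \eqref{mu}, $e^{-i\eta\xi_3}-\mu_3(\xi_3)=O(\omega^4)$. The transpose of $T-\mu_3(D)$ therefore maps $Z$ to a function of size $O(\omega^4)$, supported in an interval of length $O(\omega^{-4})$. The transpose of $\nabla$ maps $Z$ to $(1-e^{-i\xi_3})Z+O(\omega^4)$, and $|1-e^{-i\xi_3}|\asymp|\omega|$. Hence
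\begin{equation}\label{test}
|\omega|\,\Big|\int Z\,\mathfrak B(v_1,v_2)\,dx\Big|\lesssim\|w\|_{L^\infty}+1 .
\end{equation}

Insert \eqref{vexp} in the integral. The remainders contribute $O(|\omega|^{-2+1/4})$. A pair $(q_1,q_2)$ contributes a term with phase $\xi_{1,q_1k}+\xi_{2,q_2k}-\xi_3$.

If $q_1+q_2\ne2$, the phase has modulus at least $1$. If $q_1+q_2=2$ and $q_1\ne1$, then by \eqref{triad} and \eqref{pole} it equals
$$
(q_1-1)(1/c_1-1/c_2)\,\omega+O(|\omega|^3).
$$
In both cases an integration by parts gains a factor $|\omega|^3$. By \eqref{amp}, all these pairs together contribute $O(\omega)$.

For $q_1=q_2=1$, the phase is $i(\beta_1c_1^{-5}+\beta_2c_2^{-5})\omega^4+O(\omega^5)$. This term has modulus comparable to
$$
|A_{1,k}A_{2,k}|\,\omega^{-4}\gtrsim t^2\omega^{-2},
$$
and it dominates the others because $|\omega|^{1/4}=o(t^2)$. Thus \eqref{test} gives
$$
\|w\|_{L^\infty}+1\gtrsim t^2/|\omega|\ge k^{i^2-2i}.
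$$
This contradicts \eqref{class} for large $i$, and proves Theorem \ref{neg}. \qed

\appendix
\section{A Nash--Moser lemma with losses}

The following is a simple case of the parameter-dependent theorem of \cite{TZ} used in \cite{MTZ}. We include the standard proof in order to display the dependence on the constants.

Let $|\cdot|_s$ and $\|\cdot\|_s$ be the norms of two scales of Banach spaces, increasing with $s$. Let $s_0\ge r\ge0$, $\bar s=s_0+9r+10$ and $\Lambda\ge2$. Suppose that there are operators $S_\Theta$, $\Theta\ge1$, on the first scale such that, for $s\le s'\le\bar s$,
$$
|S_\Theta X|_{s'}\le\Lambda\Theta^{s'-s}|X|_s,\qquad|X-S_\Theta X|_s\le\Lambda\Theta^{s-s'}|X|_{s'}.
$$
Suppose that, whenever $\Phi$ and $\Phi+X'$ lie in the ball $|\cdot|_{s_0}\le1/\Lambda$,
\begin{equation}\label{nm1}
\begin{gathered}
\|\cF(\Phi)\|_{\bar s}\le\Lambda(1+|\Phi|_{\bar s}),\qquad\|\cF'(\Phi)X\|_{s_0}\le\Lambda|X|_{s_0},\\
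\|\cF(\Phi+X')-\cF(\Phi)-\cF'(\Phi)X'\|_{s_0}\le\Lambda|X'|_{s_0}^2 .
\end{gathered}
\end{equation}
Suppose also that, for such $\Phi$ with $|\Phi|_{\bar s}<\infty$, $\cF'(\Phi)$ has a right inverse $\Psi(\Phi)$ with
\begin{equation}\label{nm2}
|\Psi(\Phi)g|_{s-r}\le\Lambda(\|g\|_s+|\Phi|_s\|g\|_{s_0}),\qquad s=s_0,\ \bar s .
\end{equation}

\begin{lem}\label{NM}
If $\Theta_0\ge\Lambda^8$ and $\|\cF(0)\|_{s_0}\le\Theta_0^{-4r-4}$, then $\cF$ has a zero with $|\Phi|_{s_0}\le1/\Theta_0$.
\end{lem}

\begin{proof}
Let $\Phi_0=0$, and define
$$
\Theta_{i+1}=\Theta_i^{3/2},\qquad X_i=\Psi(\Phi_i)\cF(\Phi_i),\qquad\Phi_{i+1}=\Phi_i-S_{\Theta_i}X_i .
$$
Put $e_i=\|\cF(\Phi_i)\|_{s_0}$ and $b_i=1+|\Phi_i|_{\bar s}$. We prove by induction that $e_i\le\Theta_i^{-4r-4}$ and $b_i\le\Theta_i^{2r+2}$.

By \eqref{nm1} and \eqref{nm2}, $|X_i|_{s_0-r}\le\Lambda^2e_i$ and $|X_i|_{\bar s-r}\le\Lambda^3b_i$. Hence
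$$
|S_{\Theta_i}X_i|_{s_0}\le\Lambda^3\Theta_i^re_i\le\Theta_i^{-3},\qquad
b_{i+1}\le(1+\Lambda^4\Theta_i^r)b_i\le\Theta_{i+1}^{2r+2}.
$$
The first inequality keeps the iterates in the ball of radius $1/\Theta_0$. Next, $\cF(\Phi_{i+1})$ is the sum of $\cF'(\Phi_i)(1-S_{\Theta_i})X_i$ and a quadratic remainder. Therefore
$$
e_{i+1}\le\Lambda^5\Theta_i^{-8r-10}b_i+\Lambda^7\Theta_i^{2r}e_i^2\le2\Lambda^7\Theta_i^{-6r-8}\le\Theta_{i+1}^{-4r-4}.
$$
The sequence $\Phi_i$ converges in $|\cdot|_{s_0}$, and its limit is a zero of $\cF$.
\end{proof}

\end{document}
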